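\documentclass[prd,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Bounding the quenched CME from the gravitational anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a plasma with a mixed gauge-gravitational anomaly is heated in a magnetic field,
the chiral magnetic effect sets it in motion and drags charged impurities along.
Holographic simulations have suggested that this current is strongly suppressed far
from equilibrium. We prove it, for arbitrary quench profiles and with the full
backreaction of the quench on the geometry. A time $t$ after the start of a fast quench
of duration $\tau$, the current is at most a fraction $2[(\pi Tt)^6/9+4(\pi T\tau)^6]$
of its equilibrium value at the final temperature $T$. For any duration and amplitude,
its time average never exceeds the maximum of the hydrodynamic curve. For null shells
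we obtain the sixth-power law with its exact coefficient and prove that slow quenches
follow hydrodynamics. The proofs rest on a maximum principle for the bulk gauge field
of the impurities.
\end{abstract}
\maketitle

Quantum anomalies fix part of the transport in a chiral medium \cite{reviews}. In the
chiral magnetic effect (CME) \cite{FKW} a magnetic field drives currents along its own
direction. One of them survives at zero chemical potential, namely the energy current
\cite{Vilenkin,LMP}
\begin{equation}\label{cme}
\vec J_\epsilon=32\pi^2\lambda T^2\vec B\,,
\end{equation}
where $\lambda$ is the coefficient of the mixed gauge-gravitational anomaly. This
formula has been derived in holography \cite{LMMP} and by general geometric arguments
\cite{JLY}. It has also been used to interpret measurements in a Weyl semimetal
\cite{Gooth}.

Equation \eqref{cme} presupposes a temperature, but in a heavy ion collision the
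magnetic field is strongest before one exists. Real time holographic studies began with
the gauge anomaly \cite{LinYee,Ammon}. Landsteiner, Lopez and Milans del Bosch
\cite{LLM} then heated a neutral plasma by a scalar quench and followed \eqref{cme}
through the drag on dilute impurities. Their simulations, for a $\tanh$ profile, showed
that the drag current stays very small for some time after a fast quench, and that slow
quenches approach hydrodynamics. Similar delays were later found numerically with null
shells, for the CME \cite{FPL} and for the chiral vortical effect \cite{MTL}. The latter
work also estimates the delay by tracing light rays. Strong magnetic fields were treated
numerically in \cite{Ghosh}. To our knowledge no bound valid for a general quench has
been derived. Here we prove such bounds in the model of \cite{LLM}, without expanding in
the amplitude or the duration of the quench.

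We first recall the hydrodynamic prediction \cite{LLM}. The plasma starts at rest at
temperature $T_0$. Heating it adds no momentum, so the growth of \eqref{cme} is
compensated by a flow with velocity $\vec u$. We set $16\pi G_5=1$, which makes the
enthalpy density $4\pi^4T^4$. Then
$4\pi^4T^4\vec u=32\pi^2\lambda(T_0^2-T^2)\vec B$, and impurities of charge density
$\rho_X$ carry the current $\rho_X\vec u$. In or out of equilibrium we write their
current, and the charge it has transported, in terms of
\begin{equation}\label{jdef}
\vec J_X=-\frac{8\rho_X\lambda\vec B}{\pi^2T_0^2}\,j(t)\,,\qquad Q(t)=\int_0^t j\,dt'\,.
\end{equation}
Up to its sign, $j$ is the observable $j_X$ of \cite{LLM}. Hydrodynamics gives
\begin{equation}\label{jeq}
j_{\rm eq}=\frac{\theta-1}{\theta^2}\,,\qquad \theta=\frac{T^2}{T_0^2}\,,
\end{equation}
which has its maximum $1/4$ at $\theta=2$. From now on we use units with $\pi T_0=1$.

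The holographic action is
\begin{equation}\label{action}
S=\int d^5x\sqrt{-g}\,\Big(R+12-\tfrac14(dA)^2-\tfrac14(dX)^2-\tfrac12(\partial\phi)^2
+\lambda\,\epsilon^{MNOPQ}A_MR^A{}_{BNO}R^B{}_{APQ}\Big)\,.
\end{equation}
The field $A$ carries the magnetic field, which points along $x_3$, and $X$ is dual to
the impurity current. As in \cite{LLM} we work to first order in $\lambda B$ and in $X$,
while gravity and $\phi$ are fully nonlinear. A \emph{scalar quench} is any smooth
boundary value $\phi_0(t)$ that vanishes for $t\le0$. A $\tanh$ profile is included
once its tails are cut off. We also consider \emph{null shells}, in which the scalar is
replaced by infalling null dust as in \cite{FPL,MTL}. Throughout we take the fields to
be smooth in the causal past of the boundary, with their standard near-boundary
expansions.

We use ingoing coordinates,
\begin{equation}\label{metric}
ds^2=\frac1{z^2}\Big[-NF\,dv^2-2N\,dv\,dz+dx_1^2+dx_2^2+(dx_3+a\,dv)^2\Big]\,,
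\end{equation}
with $N=e^{-\delta}$, $F=Nf$, $f=1-Mz^4$ and $\delta(v,0)=0$. Thus $v=t$ on the boundary
$z=0$. Dots and primes denote $\partial_v$ and $\partial_z$, and
$D=\partial_v-\frac12F\partial_z$ is the derivative along outgoing light rays. The
function $a$ is of order $\lambda B$. At zeroth order the Einstein equations give
\begin{equation}\label{einstein}
\delta'=\frac z6\,\phi'^2\,,\qquad F'=-4NMz^3\,,\qquad DM=\frac{(D\phi)^2}{3Nz^3}\,,
\end{equation}
and hence $M'=-f\delta'/z^4$ and $(NM)'=-N\delta'/z^4$. A null shell has $N=1$ and
$M=m(v)$, with $m$ smooth and nondecreasing. In both cases $\delta'\ge0$ and $DM\ge0$,
and $N=M=1$ for $v\le0$.

The current at time $t$ depends only on the region ${\cal D}_t$ swept out, from $v=0$
onwards, by the outgoing rays that reach the boundary no later than $t$. In this region
\begin{equation}\label{region}
0<f\le1\,,\qquad 0<N\le1\,,\qquad M\ge1\,,\qquad F'\le0\,,\qquad z<1\,,\qquad
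z\le\tfrac12(t-v)\,.
\end{equation}
Indeed $Df=2NMz^3f-z^4DM\le2NMz^3f$. If $f$ were nonpositive somewhere on a ray it
would remain so, whereas $f=1$ on the boundary. The other inequalities follow from
$DM\ge0$, $\delta'\ge0$ and $Dz=-F/2$.

After a constant rescaling, the component of $X$ along the magnetic field obeys
(Appendix \ref{appA})
\begin{equation}\label{probe}
\partial_v\frac{X'}z+\partial_z\frac{\dot X-FX'}z=h'\,,\qquad
h=\frac12\int_0^z y^3N\,(R_2-8)\,dy\,.
\end{equation}
Here $X=\frac12jz^2+\dots$, and $R_2$ is the Ricci scalar of $-NFdv^2-2Ndv\,dz$.
Equation \eqref{probe} is the integrability condition for a dual potential $\chi$,
defined by
\begin{equation}
\chi'=\frac{X'}z\,,\qquad \dot\chi=h+\frac{FX'-\dot X}z\,,\qquad \chi(0,0)=0\,.
\end{equation}
On the boundary $\chi=Q$ and $\chi'=j$. The equality of the mixed derivatives of $X$
becomes
\begin{equation}\label{dual}
L\chi\equiv2z\dot\chi'+\dot\chi-(zF\chi')'=(zh)'\,.
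\end{equation}
A static black brane has $M=\theta^2$ and $h=\theta^2z^6-z^4$. The solution with constant
current that is regular at its horizon is
\begin{equation}\label{static}
\dot\chi=j_{\rm eq}\,,\qquad
\chi'=w_\theta(z)\equiv j_{\rm eq}+\frac{\theta z^4}{1+\theta z^2}\,,
\end{equation}
in agreement with \eqref{jeq}. The initial condition is therefore $\chi'=w_1$.

During a scalar quench the curvature $R_2$ has no definite sign. We show in Appendix
\ref{appA} that a shift $\psi=\chi+g$ removes this difficulty. The function $g$ vanishes
initially, and $g=g'=0$ on the boundary. With $\Omega=\psi-\int_0^zw_1dy$ and
$G=z^7/(1+z^2)$, the result is
\begin{equation}\label{master}
L\psi=N(7Mz^6-5z^4)-Y\,,\qquad L\Omega=N(M-1)G'-Y\,,\qquad Y\ge0\,.
\end{equation}
For null shells $g=Y=0$. Note that $\Omega$ vanishes at $v=0$, that its boundary data are
$\Omega=Q$ and $\Omega'=j$, and that $0\le G'\le7z^6$ and $0\le G''\le42z^5$.

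The advantage of the dual potential is that $L$ obeys a maximum principle. For any
function $\Phi$ let $U=\Phi+2z\Phi'$. Then
\begin{equation}\label{Uform}
L\Phi=DU+\gamma\,(U-\Phi)\,,\qquad \Phi(v,z)=\int_0^1U(v,zs^2)\,ds\,,\qquad
\gamma=\frac F{4z}-\frac{F'}2>0\,.
\end{equation}
So $U$ travels along outgoing rays while relaxing towards an average of itself. This
form is modelled on Christodoulou's treatment of scalar collapse \cite{Christodoulou},
and maximum principles for hyperbolic equations have a long history \cite{ANP,Sather}.
In Appendix \ref{appB} we prove three rules, valid in ${\cal D}_t$ for every scalar
quench and every null shell.
\begin{itemize}
\item[(a)] If $L\Phi\ge0$, and $U\ge0$ at $v=0$, then $\Phi\ge0$.
\item[(b)] If $\Phi=0$ at $v=0$ and $L\Phi\le\sum_nA_n(v)z^n$ with $A_n\ge0$, then
\[
\Phi(t,0)\le\sum_n\frac{n!}{(2n+1)!!}\int_0^tA_n(v)\,(t-v)^n\,dv\,.
\]
\item[(c)] If $\Phi=0$ at $v=0$ and $|(L\Phi)'|\le\sum_nA_n(v)z^n$ with $A_n\ge0$, then
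\[
|\Phi'(t,0)|\le\sum_n\frac{(n+1)!}{(2n+3)!!}\int_0^tA_n(v)\,(t-v)^n\,dv\,.
\]
\end{itemize}
To apply rule (c) we must control $Y'$. This is possible because the initial state
contains no scalar waves. Outgoing waves arise only by backscattering, and the mass
function limits their size. Appendix \ref{appC} shows that
\begin{equation}\label{source}
|(L\Omega)'|\le120\,\beta
\end{equation}
for any function $\beta(v,z)\ge z^5(M-1)$ that is nondecreasing in $z$.

We begin with {\bf fast quenches}. Let $\phi_0$ be constant for $t\ge\tau$, so that
$\tau$ is the full duration of the quench. Afterwards the energy density is a constant
$3m$, and $m=T^4/T_0^4$ defines the final temperature. We call the quench fast if
$\pi T\tau\le1$. Our main result is that every fast scalar quench obeys, for all $t>0$,
\begin{equation}\label{main}
|j(t)|\le(m-1)\Big(\frac{t^6}9+4\tau^6\Big)\,,\qquad
Q(t)\le(m-1)\Big(\frac{16}{3003}\,t^7+\frac{\tau^7}4\Big)\,.
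\end{equation}

To prove it, note that $M\le m$ on every outgoing ray that arrives after the quench,
because $DM\ge0$. The rays that arrive earlier fill ${\cal D}_\tau$, where
$z\le\zeta(v)\equiv\max\{0,(\tau-v)/2\}$. We show in Appendix \ref{appC} that
\begin{equation}\label{triangle}
z^4(M-1)\le\mu\equiv\tfrac{25}{64}(m-1)\tau^4\qquad\text{in }{\cal D}_\tau\,.
\end{equation}
We may therefore take $\beta=(m-1)z^5+\mu\zeta$ in \eqref{source}, and rule (c) gives
$|j|\le\frac{320}{3003}(m-1)t^6+10\mu\tau^2$. Likewise \eqref{master} gives
$L\Omega\le7(m-1)z^6+7\mu\zeta^2$, and rule (b) gives
$Q\le\frac{16}{3003}(m-1)t^7+\frac7{12}\mu\tau^3$. These two inequalities imply
\eqref{main}.

With units restored, the first bound reads
\begin{equation}\label{ratio}
\frac{|j(t)|}{j_{\rm eq}(T)}\le\Big(1+\frac{T_0^2}{T^2}\Big)
\Big[\frac{(\pi Tt)^6}9+4(\pi T\tau)^6\Big]\,.
\end{equation}
At the end of the quench all the energy has been delivered, yet the current has reached
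at most a fraction $9(\pi T\tau)^6$ of its equilibrium value. As an example take
$T=2.5\,T_0$ and $\pi T\tau=0.2$, which is comparable to the fastest run in \cite{LLM}.
Whatever the profile, the current stays below $1\%$ of its equilibrium value until
$Tt=0.2$, about three times the duration of the quench.

The sixth power is attained by null shells, which describe fast scalar quenches at
leading order in perturbation theory \cite{BM}. For a shell with any mass function
define
\begin{equation}\label{j0}
j_0(t)=\frac{32}{143}\int_0^t\big(m(v)-1\big)(t-v)^5\,dv\,.
\end{equation}
Since $(L\Omega)'=(m-1)G''$, rule (c) gives the first of the following inequalities.
The second is proved in Appendix \ref{appD}:
\begin{equation}\label{shell}
|j(t)|\le j_0(t)\,,\qquad
j(t)\ge\Big(1-\frac{32}{85}\,t^2-\frac16\,m(t)\,t^4\Big)j_0(t)\,.
\end{equation}
Thus $j_0$ bounds the current at all times and is its exact leading behavior at early
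times. There is no strict dead time. The current responds to the injected energy at
once, but only after six integrations in time. For an abrupt shell
$j_0=\frac{16}{429}(m-1)t^6$, whose integral is the first term in the bound \eqref{main}
on $Q$. No shell ending at temperature $T$ can produce half of $j_{\rm eq}(T)$ before
$Tt=0.43$.

We turn to {\bf intermediate quenches}, where no small parameter is available. The next
bounds hold for every scalar quench and every null shell, of any duration and amplitude:
\begin{equation}\label{ceiling}
|j(t)|\le8t^2\,,\qquad Q(t)\le\frac2{15}\,t^3\,,\qquad Q(t)\le\frac t4\,.
\end{equation}
The first follows from rule (c) with $\beta=z$, which is allowed because $f>0$. For the
other two we compare $\psi$ with
\begin{equation}
\Phi=C(v)+\int_0^z\Big(y^2+\frac Pf\Big)dy\,,
\end{equation}
where $C(0)=0$ and $P(v,z)$ satisfies $P\ge0$ and $\dot P\ge0$. Initially
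$\Phi'\ge z^2\ge w_1$, so $\Phi-\psi$ meets the initial condition of rule (a). The
Einstein equations give $\dot f=-z^4DM+\frac12Nf^2\delta'$, and therefore
\[
\dot\Phi'\ge\dot P-\tfrac12PN\delta'\,,\qquad
(zF\Phi')'=N\big[3z^2-7Mz^6+(zP)'\big]-zPN\delta'\,.
\]
Combining these with \eqref{master} we find
\begin{equation}\label{barrier}
L(\Phi-\psi)\ge\dot C+2z\dot P+\int_0^z\big(\dot P-\tfrac12PN\delta'\big)dy
-N\big[z(P+z^2-z^4)\big]'\,.
\end{equation}
We make two choices, and in both use $\int_0^zN\delta'dy=1-N$.

First let $P=(\frac12-z^2)^2$ and $C=v/4$. Then $P+z^2-z^4=\frac14$ and $P\le\frac14$, so
the right side of \eqref{barrier} is at least $\frac18(1-N)\ge0$.

Next let $P=\frac65zv+\frac25v^2$ and $C=\frac2{15}v^3$. Then
$\dot C+2z\dot P+\int_0^z\dot P\,dy=[z(P+z^2)]'\ge P$. Since $P$ increases with $z$, the
right side is at least $\frac12(1-N)P\ge0$.

In both cases rule (a) gives $Q(t)\le C(t)$, which completes the proof of
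\eqref{ceiling}.

The bound $Q\le t^3\cdot2/15$ involves neither temperature once units are restored. It
says that the impurities move at most a distance $\frac{16}{15}|\lambda B|t^3$ in the
direction of the hydrodynamic drift, however much energy is injected. The bound
$Q\le t/4$ concerns the hydrodynamic maximum. The simulations of \cite{LLM} found that
$j$ can temporarily exceed $1/4$. We now see that its average since the start of the
quench never does, under any way of driving the coupling.

Finally we consider {\bf slow quenches}, for which we restrict to null shells. Let
$\theta(v)=\sqrt{m(v)}$, and let $Q_{\rm eq}(t)=\int_0^tj_{\rm eq}(\theta(v))\,dv$ be the
charge that hydrodynamics would transport. For every mass function and at all times
\begin{equation}\label{lag}
Q\ge0\,,\qquad -0.3\le Q_{\rm eq}-Q\le1.1\,,\qquad
Q\le Q_{\rm eq}\ \text{ as long as }\theta\le2\,.
\end{equation}
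The first inequality is rule (a) applied to $\Omega$, and the others are proved in
Appendix \ref{appD}. The accumulated error of hydrodynamics is thus bounded, however long
the heating lasts. For a shell that ends at $\theta=2$ this gives $Q/t\to1/4$, so the
constant $1/4$ in \eqref{ceiling} is optimal. If in addition the heating rate
$\nu=\sup\,2\dot T/(\pi T^2)$ is below $1/6$, the same appendix shows that
\begin{equation}\label{adiabatic}
\big|j(t)-j_{\rm eq}(\theta(t))\big|\le\frac{19\,\nu}{2(1-6\nu)\,\theta(t)}\,.
\end{equation}
As $\nu\to0$ the current therefore follows \eqref{jeq} at every instant.

\vspace{2mm}

We have proved that the CME induced by the gravitational anomaly is suppressed far from
equilibrium, for the model and the observable of \cite{LLM}. After any fast quench the
current is limited by the sixth power of the elapsed time, measured in thermal units.
For any quench at all, the transported charge has upper bounds that do not depend on the
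injected energy. The proofs use the monotonicity of the mass function and the absence of
trapped surfaces in the past of the boundary.

The constants $1/4$, $32/143$ and $16/3003$ are saturated by null shells. We do not claim
that the remaining constants are optimal. The lower bound in \eqref{shell} and the
statements \eqref{lag} and \eqref{adiabatic} have been proved for null shells only, and
our bounds do not determine the small overshoot seen in \cite{LLM}. All results are
first order in the magnetic field. In strong fields the current induced by the gauge
anomaly builds up faster \cite{Ghosh}, and it would be interesting to know how
\eqref{ratio} changes there.

\appendix

\section{Equations of motion}\label{appA}

The Pontryagin form is Weyl invariant, so the Chern-Simons term can be evaluated on the
metric in square brackets in \eqref{metric}. In a constant magnetic field it becomes, up
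to orientation, $4\lambda B\int{\rm tr}(\Gamma d\Gamma+\frac23\Gamma^3)$ on the space
$(v,z,x_3)$. The Kaluza-Klein reduction of this integral is known to be, up to sign,
$\int dv\,dz\,N({\cal F}R_2+{\cal F}^3)$ with ${\cal F}=a'/N$ \cite{GIJP}. For the role
of a two dimensional curvature in the thermal CME see also \cite{LMS}. The matter carries
no momentum along $x_3$, so at first order $a$ follows from the Lagrangian
$N(\frac12z^{-3}{\cal F}^2+4\lambda B{\cal F}R_2)$. Its first integral is
\begin{equation}\label{aeq}
a'=4\lambda B\,z^3N\,(c-R_2)\,,\qquad NR_2=-F''+(F\delta')'-2\dot\delta'\,.
\end{equation}
The scalar equation turns $NR_2$ into $12NMz^2-\phi'D\phi$, and \eqref{aeq} is then the
equation for $g_{03}$ found in \cite{LLM}. The initial energy current \eqref{cme} fixes
$c=8$ \cite{LLM}, so $a=-8\lambda Bh$.

The Maxwell equation for $X_3$ is $-\nabla_2\cdot(z^{-1}\nabla_2X_3)=\rho_X{\cal F}$
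\cite{LLM}, where $\nabla_2$ refers to the two dimensional metric. With
$X_3=-8\rho_X\lambda B\,X$ it becomes \eqref{probe}. The overall sign of the current
depends on conventions, and we fix it by matching \eqref{static} to \eqref{jeq}.

We now derive \eqref{master}. Define
\begin{equation}
E=\int_0^zy^3\delta'\,dy\,,\qquad I=\int_0^zy^{7/2}\delta'\,dy\,,\qquad
K=\int_0^z\big(N+\tfrac32F+y^2N\big)y^2\delta'\,dy\,.
\end{equation}
Insert \eqref{aeq} in $h$, use $F''=-12NMz^2+4N\delta'/z$, and integrate by parts with
$(NM)'=-N\delta'/z^4$. This gives
\begin{equation}
h=N(Mz^6-z^4)+\tfrac12z^3F\delta'-K-\dot E\,.
\end{equation}
The function $g=E-\frac12z^{-1/2}I$ satisfies
\[
g+2zg'=(zE)'\,,\qquad g'=\tfrac12z^3\delta'+\tfrac14z^{-3/2}I\,.
\]
Hence $Lg=(z\dot E)'-(zFg')'$, and $\dot E$ drops out of the equation for $\psi=\chi+g$:
\begin{equation}
L\psi=\Big[N(Mz^7-z^5)-zK-\tfrac14Fz^{-1/2}I\Big]'\,.
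\end{equation}
Carrying out the derivative gives the first equation in \eqref{master}, with
\begin{equation}\label{Y}
Y=\big(2N+\tfrac74F\big)z^3\delta'+K-\tfrac12\gamma\,z^{-1/2}I\,.
\end{equation}
Since $\gamma=(8N-7F)/4z\le2N/z$ and $N$ decreases with $z$, we have
\[
\tfrac12\gamma z^{-1/2}I\le\int_0^zNy^2\delta'\,dy\le K\,.
\]
Therefore $Y\ge0$. The second equation in \eqref{master} follows from
$(zFw_1)'=N[(M-1)G'-7Mz^6+5z^4]$.

\section{Comparison of solutions}\label{appB}

\emph{Rule (a).} Add $\varepsilon(1+v)$ to $\Phi$, with $\varepsilon>0$. Then
$L\Phi\ge\varepsilon$, and $U>0$ initially. Suppose that $U$ has a zero with $v<t$, and
take one with the smallest $v$. On that slice $U\ge0$, so $\Phi\ge0$ by \eqref{Uform}.

If the zero lies at $z>0$, then $DU\le0$ there, because the outgoing ray through it comes
from a region where $U>0$. Equation \eqref{Uform} then gives $L\Phi\le0$. If it lies at
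$z=0$, then $\dot\Phi=\dot U\le0$ and $3\Phi'=U'\ge0$, so
$L\Phi=\dot\Phi-\Phi'\le0$. Both cases are contradictions. Letting $\varepsilon\to0$
proves the rule, which extends to $v=t$ by continuity.

\emph{Rule (b).} Let $L_0$ be the operator $L$ with $F=1$. The solution of
$L_0\bar\Phi=\sum A_nz^n$ with vanishing initial data is a polynomial
$\sum\Phi_n(v)z^n$, where
\[
(2n+1)\dot\Phi_n=(n+1)^2\Phi_{n+1}+A_n\,.
\]
Its coefficients are nonnegative, and $\Phi_0(t)$ is the right side of rule (b). By
\eqref{region},
\[
(L-L_0)\bar\Phi=(1-F)(z\bar\Phi')'-zF'\bar\Phi'\ge0\,.
\]
Rule (a) therefore applies to $\bar\Phi-\Phi$.

\emph{Rule (c).} Put $\omega=\Phi'$ and $V=3\omega+2z\omega'$, so that
$\omega=\int_0^1s^2V(v,zs^2)\,ds$. Differentiating \eqref{Uform} gives
\begin{equation}
{\cal L}\omega\equiv(L\Phi)'=DV+\gamma_1V-\gamma_2\,\omega\,,
\end{equation}
where, with $\eta=Mz^4\in[0,1]$,
\begin{equation}\label{gammas}
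\gamma_1=\gamma-\frac{F'}2=N\,\frac{1+15\eta}{4z}\,,\qquad
\gamma_2=\gamma-2z\gamma'=N\Big(\frac{3-35\eta}{4z}+4\delta'\Big)\,.
\end{equation}
The coupling $\gamma_2$ changes sign, but the damping dominates it:
$|\gamma_2|\le3\gamma_1$. Indeed $3\gamma_1+\gamma_2>0$, and
$3\gamma_1-\gamma_2=4N(5Mz^3-\delta')\ge0$. The last inequality is trivial for null
shells. For scalar quenches it follows from \eqref{dbounds} below, whose proof does not
use this appendix.

Let $\bar{\cal L}$ be ${\cal L}$ with $\gamma_2$ replaced by $|\gamma_2|$. We claim that
\begin{equation}\label{signed}
\bar{\cal L}\bar\omega\ge|{\cal L}\omega|\ \text{ in }{\cal D}_t
\quad\text{and}\quad \bar V\ge|V|\ \text{ at }v=0
\qquad\Longrightarrow\qquad|\omega|\le\bar\omega\,.
\end{equation}
Adding $\varepsilon(1+v)$ to $\bar\omega$ raises $\bar{\cal L}\bar\omega$ by at least
$3\varepsilon$. Consider an earliest point with $v<t$ where $\bar V\mp V$ vanishes for
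one of the two signs. On that slice $|\omega|\le\bar\omega$.

If $z>0$, the equations give
$D(\bar V\mp V)\ge3\varepsilon+|\gamma_2|(\bar\omega-|\omega|)>0$, which is impossible at
an earliest zero. Near $z=0$ we have $\gamma_2>0$, so $\bar{\cal L}={\cal L}$ there. At
$z=0$ the function $\Theta=\bar\omega\mp\omega$ therefore obeys
$3\dot\Theta-2\Theta'\ge3\varepsilon$. An earliest zero at $z=0$ would require
$\dot\Theta\le0$ and $\Theta'\ge0$. This proves \eqref{signed}.

Now let ${\cal L}_0$ be ${\cal L}$ with $F=1$. The solution of
${\cal L}_0\bar\omega=\sum A_nz^n$ with vanishing initial data is
$\sum\omega_n(v)z^n$, where
\begin{equation}\label{recur}
(2n+3)\dot\omega_n=(n+1)(n+2)\omega_{n+1}+A_n\,.
\end{equation}
Again the coefficients are nonnegative, and $\omega_0(t)$ is the right side of rule (c).
Using $|\gamma_2|\le3\gamma_1$ and $\gamma_1\ge F/4z$ we obtain
\[
(\bar{\cal L}-{\cal L}_0)\bar\omega\ge\tfrac12(1-F)(\bar V'-\bar\omega')\ge0\,.
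\]
Rule (c) now follows from \eqref{signed}.

\section{Size of the scalar field}\label{appC}

We bound the scalar by integrating along light rays and using the monotonic mass, a
method familiar from \cite{Christodoulou,HS}. With $p=z^{-3/2}\phi'$ and
$q=z^{-3/2}D\phi$, the wave equation can be written in either of the forms
\begin{equation}\label{pq}
Dp=\frac{F'}2\,p+\frac{3q}{2z}\,,\qquad q'=-\frac{3F}{4z}\,p\,.
\end{equation}
The Einstein equations read $\delta'=z^4p^2/6$ and $DM=q^2/3N$.

\emph{Derivatives of $\delta$.} Follow the outgoing ray that ends at $(v,z)$, and
parametrize it by its advanced time $s\in[0,v]$. Along it $\int q^2N^{-1}ds=3(M-1)$. Let
${\cal E}(s)=\exp\int_s^vF'$. Then
\begin{equation}\label{total}
\frac d{ds}\big({\cal E}^lz^{-n}\big)
={\cal E}^lz^{-n-1}\Big(l\,z|F'|+\frac n2F\Big)\,,\qquad N=F+\frac z4|F'|\,.
\end{equation}
It follows that $\int{\cal E}Nz^{-2}ds\le2/z$ and
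$\int{\cal E}^2Nz^{-4}ds\le2/(3z^3)$, where the right sides refer to the endpoint.

Since $p$ vanishes initially, $p=\frac32\int{\cal E}^{1/2}qz^{-1}ds$. The Cauchy-Schwarz
inequality gives
\begin{equation}\label{pbound}
|p|\le k\,(M-1)^{1/2}z^{-1/2}\,,\qquad k^2=\tfrac{27}2\,.
\end{equation}
In particular $4N\delta'\le\frac94|F'|$. Because $zF''=3F'+4N\delta'$, this implies
$|F''|\le3|F'|/z$.

Differentiating \eqref{pq} gives
\begin{equation}
Dp'=F'p'+\Big(\frac{F''}2-\frac{9F}{8z^2}\Big)p-\frac{3q}{2z^2}\,.
\end{equation}
We integrate this with the factor ${\cal E}$, recalling that $M$ increases along the ray.
By \eqref{pbound}, and by \eqref{total} with $l=1$ and $n=3/2$, the term in $p$
contributes at most $\frac32k(M-1)^{1/2}z^{-3/2}$. By Cauchy-Schwarz the term in $q$
contributes at most $3^{-1/2}k(M-1)^{1/2}z^{-3/2}$. Thus
$|p'|\le2.1\,k(M-1)^{1/2}z^{-3/2}$. As $\delta''=\frac23z^3p^2+\frac13z^4pp'$, we conclude
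that
\begin{equation}\label{dbounds}
0\le\delta'\le\tfrac94z^3(M-1)\,,\qquad
-2.5\,z^2(M-1)\le\delta''\le18.5\,z^2(M-1)\,.
\end{equation}
For the lower bound on $\delta''$ we used
$\frac23\alpha^2-0.7\alpha\ge-0.184$ for real $\alpha$.

\emph{Proof of \eqref{source}.} Differentiating \eqref{master} and \eqref{Y} gives
\begin{align}
\frac{(L\Omega)'}N={}&(M-1)G''-\frac{1-z^4}{z^4}\,G'\delta'
-\Big(2+\frac74f\Big)z^3\delta''\nonumber\\
&-\Big(\frac{109-117\eta}8+z^2-2z\delta'\Big)z^2\delta'
-\frac{\gamma_2I}{4Nz^{3/2}}\,.
\end{align}
By \eqref{dbounds} we have $z\delta'\le\frac94\eta$ and $z^2\delta'\le\frac94\beta$. The
bracket in the fourth term therefore lies between $-5.5$ and $14.625$. We also have
$|\gamma_2|\le8N/z$ and, since $\beta$ is nondecreasing in $z$,
$I\le\frac9{10}z^{5/2}\beta$. In units of $\beta$ the five terms then lie in the
intervals
\[
[0,\,42]\,,\quad[-15.75,\,0]\,,\quad[-69.4,\,9.4]\,,\quad[-33,\,12.4]\,,\quad
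[-1.8,\,1.8]\,.
\]
Their sum lies in $[-120,66]$. Since $N\le1$, this proves \eqref{source}.

\emph{Proof of \eqref{triangle}.} Let $z_\tau(s)$ be the ray that bounds
${\cal D}_\tau$. Along it $\int q^2/3N\,ds=m-1$. Fix $v_1\le\tau$. On the part of
${\cal D}_\tau$ with $v\le v_1$, let $\mu_1$ be the maximum of $z^4(M-1)$ and $f_1$ the
minimum of $f$. Take any outgoing ray $z(s)$ in this part, and integrate the second
equation in \eqref{pq} from $z(s)$ to $z_\tau(s)$. Using \eqref{pbound} and
$F(s,y)\le N(s,z(s))$ for $y\ge z(s)$, we get
\begin{equation}
|q(s,z(s))|\le|q(s,z_\tau(s))|+\tfrac3{10}\,k\sqrt{\mu_1}\,N(s,z(s))\,z(s)^{-5/2}\,.
\end{equation}
Now take the $L^2$ norm along the ray, with measure $ds/3N(s,z(s))$. The first term on
the right has norm at most $\sqrt{m-1}$, because $N(s,z(s))\ge N(s,z_\tau(s))$. For the
second we use $N\,ds=2|dz|/f$, which gives $\int Nz^{-5}ds\le1/(2f_1z^4)$. The triangle
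inequality and $z\le\tau/2$ then yield
\begin{equation}
\sqrt{\mu_1}\le\frac{\tau^2}4\sqrt{m-1}+\frac9{20}\sqrt{\frac{\mu_1}{f_1}}\,.
\end{equation}
As long as $f_1\ge\frac9{16}$, this implies $\mu_1\le\frac{25}{64}(m-1)\tau^4$. For a
fast quench $m\tau^4\le1$, so in turn
\[
f_1\ge1-\frac{\tau^4}{16}-\mu_1\ge1-\frac{25}{64}\,m\tau^4\ge\frac{39}{64}>\frac9{16}\,.
\]
The quantity $f_1$ is continuous in $v_1$ and is at least $\frac{15}{16}$ at $v_1=0$. It
therefore never reaches $\frac9{16}$, and the bound on $\mu_1$ holds up to $v_1=\tau$.

\section{Current for null shells}\label{appD}

\emph{Early times.} Let $\bar\omega$ solve ${\cal L}_0\bar\omega=42(m-1)z^5$ with
vanishing initial data. By \eqref{recur},
\begin{equation}
\bar\omega=\frac{32}{143}\sum_{n=0}^5\frac{5!\,(2n+1)!!\;z^n}{(5-n)!\,n!\,(n+1)!}
\int_0^v\big(m(s)-1\big)(v-s)^{5-n}\,ds\,,
\end{equation}
so that $\bar\omega(t,0)=j_0(t)$. For a null shell
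${\cal L}\omega={\cal L}_0\omega+m\,(z^5\omega)''$. Moreover
$42z^5-G''=(z^9/(1+z^2))''$ lies between $0$ and $72z^7$. Hence in ${\cal D}_t$
\[
|{\cal L}(\Omega'-\bar\omega)|\le72\,(m(v)-1)\,z^7+m(t)\,(z^5\bar\omega)''\,.
\]
We apply rule (c). The first term contributes at most $\frac{32}{85}t^2j_0$. After a
Beta integral, the second contributes at most $\sigma\,m(t)\,t^4j_0$, where
\begin{equation}
\sigma=\frac{5!}{9!}\sum_{n=0}^5
\frac{(n+5)!\,(n+4)!\,(2n+1)!!}{n!\,(n+1)!\,(2n+9)!!}
<\frac{3.05+12.47+33.57+73.11+139.33+241.98}{3024}<\frac16\,.
\end{equation}
This proves the second inequality in \eqref{shell}.

\emph{Transported charge.} Let
$\Phi_{\rm eq}=Q_{\rm eq}(v)+\int_0^zw_{\theta(v)}\,dy$, which equals $\chi$ at $v=0$.
Since \eqref{static} solves the static equation,
$L(\Phi_{\rm eq}-\chi)=\dot\theta\,\Psi$ with
\begin{equation}
\Psi=3z\,\frac{2-\theta}{\theta^3}+\theta^{-5/2}
\Big[\frac{2\xi^5}{(1+\xi^2)^2}+\int_0^\xi\frac{y^4\,dy}{(1+y^2)^2}\Big]\,,
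\qquad\xi=z\sqrt\theta\,.
\end{equation}
In ${\cal D}_t$ we have $\xi<1$, so the square bracket lies between $0$ and
$\frac7{12}$. For $\theta\le2$ we thus have $\Psi\ge0$, and rule (a) gives
$Q\le Q_{\rm eq}$. In general, rule (b) with $n=0$, applied to
$\pm(\Phi_{\rm eq}-\chi)$, gives
\begin{equation}
-3\int_2^\infty\frac{\theta-2}{\theta^{7/2}}\,d\theta\;\le\;Q_{\rm eq}-Q\;\le\;
3\int_1^2\frac{2-\theta}{\theta^{7/2}}\,d\theta
+\frac7{12}\int_1^\infty\frac{d\theta}{\theta^{5/2}}\,.
\end{equation}
The two limits are $-\sqrt2/5$ and $(2+\sqrt2)/5+7/18$, which proves \eqref{lag}.

\emph{Slow heating.} The difference $\omega=\chi'-w_{\theta(v)}$ vanishes initially and
obeys ${\cal L}\omega=-\dot\theta\,\Psi'$. Here $0\le\dot\theta\le\nu\theta^{3/2}$ and
\[
|\Psi'|=\Big|3\,\frac{2-\theta}{\theta^3}
+\frac{\xi^4(11+3\xi^2)}{\theta^2(1+\xi^2)^3}\Big|\le\frac{19}{4\theta^2}\,.
\]
We use \eqref{signed} with $\bar\omega=C_0\theta^{-1}(1-\xi/4)$ for a constant $C_0>0$.
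Then $\bar V=C_0\theta^{-1}(3-5\xi/4)$ is positive, and
$\dot{\bar V}\ge-3C_0\nu\theta^{-1/2}$. The remaining terms of $\bar{\cal L}\bar\omega$
equal $C_0\theta^{-1/2}$ times
\[
\frac12+20\xi^3-\frac{15}2\xi^4\quad\text{if }\gamma_2\ge0\,,\qquad\qquad
\frac18+\frac3{2\xi}+\frac52\xi^3-\frac{25}8\xi^4\quad\text{if }\gamma_2<0\,.
\]
Both expressions are at least $\frac12$ for $0<\xi\le1$. The hypothesis of
\eqref{signed} therefore holds when $C_0(\frac12-3\nu)=\frac{19}4\nu$. Evaluating
$|\omega|\le\bar\omega$ on the boundary gives \eqref{adiabatic}.

\end{document}
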